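\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\LAN}{\mathrm{LAN}}
\newcommand{\LA}{\mathrm{LA}}

\title{Partial Spreads and Fault Location with Mixed Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system has $k$ factors, the $j$th of which has $s_j$ levels. A test chooses a level for every factor, and fails when it includes a faulty (factor, level) pair. When all factors have the same number of levels, Colbourn, Fan, and Horsley found how many nonadaptive tests are needed to locate a single faulty pair. We treat arbitrary $s_1,\dots,s_k$. We give an explicit integer $L$ for which the minimum number of tests is $L$ or $L+1$, and show that a smallest test suite can be constructed in time polynomial in $s_1+\dots+s_k$. We also give a necessary condition and a sufficient condition for a given number of tests to be enough. These agree in the uniform case and in large classes of mixed cases. No efficiently computable formula covers all cases unless $\mathrm P=\mathrm{NP}$: when the number of factors with each number of levels is given in binary, deciding between $L$ and $L+1$ is NP-hard.
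\end{abstract}

\noindent\textbf{Key words.} Locating array, mixed levels, disjoint spread system, Baranyai's theorem, bin packing.

\smallskip
\noindent\textbf{AMS subject classifications.} 05B30 (primary), 05A18, 05D05, 68Q17 (secondary).

\section{Introduction}

The factors that govern a complex system seldom have equal numbers of settings. One may be a switch, while another offers dozens of options. The locating arrays of Colbourn and McClary \cite{CM} are test suites whose outcomes identify the settings responsible for a failure, and their definition allows for such differences. Exact results, however, mostly assume that all factors are alike. Our purpose is to remove this assumption from the problem of locating one faulty level of one factor.

To be precise, let $S=(s_1,\dots,s_k)$ be a nonempty list of integers, each at least $2$, and put $K=s_1+\dots+s_k$. Consider an array with $k$ columns and with rows indexed by $X=\{1,\dots,N\}$, whose $j$th column takes its symbols from an alphabet of size $s_j$. Rows are \emph{tests}, columns are \emph{factors}, and symbols are \emph{levels}. The \emph{class} of a (factor, level) pair is the set of rows in which that factor has that level. The array is \emph{$(1,1)$-locating} if the set of failed tests identifies the faulty pair when exactly one pair is faulty. It is \emph{$(\bar1,1)$-locating} if, in addition, the absence of a fault can be recognized.

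We treat both versions together. Fix $\beta=0$ for the first and $\beta=1$ for the second, and call an array of the chosen kind an $\LA(N;S)$. As in \cite{CFH}, we pass from arrays to partitions.

\begin{proposition}\label{sets}
An $\LA(N;S)$ is equivalent to a list of $k$ partitions of $X$, the $j$th having $s_j$ classes, in which all $K$ classes are distinct. An empty class is permitted when $\beta=0$ and forbidden when $\beta=1$.
\end{proposition}
\begin{proof}
The classes of a column partition $X$ and determine the column. A faulty pair causes exactly the tests in its class to fail, while no test fails when there is no fault.
\end{proof}

Let $\LAN(S)$ be the least $N$ for which an $\LA(N;S)$ exists. By repeating a row, one then exists for every larger $N$.

Colbourn, Fan, and Horsley \cite{CFH} settled the \emph{uniform} case $s_1=\dots=s_k=v$ for both values of $\beta$. Their main theorem states that for $\beta=0$ and $2\le v\le N+1$ the largest possible $k$ is
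\begin{equation}\label{CFHformula}
\Lambda(N,v)=\Big\lfloor \frac1d\sum_{i=0}^{f}\min(f+1-i,d)\binom Ni\Big\rfloor,
\quad\text{where } f=\Big\lfloor\frac{N+1}{v}\Big\rfloor,\ d=(f+1)v-N .
\end{equation}
Mixed levels were studied by Shi, Jin, and Tsuchiya \cite{SJT}, who give lower bounds for $(\bar1,t)$-locating arrays and some families that attain them. For $t=1$ these bounds never exceed $2\max_j s_j$, however large $k$ is. The related detecting arrays, in which no class contains another, are examined in \cite{CCGHZ,GH}. Decompositions of set systems into partitions of $X$ are treated in \cite{GL,HHM}; there the sizes of the classes are prescribed, whereas we prescribe the number of classes in each partition.

Write $x^+=\max(x,0)$. For a given $N$, let $b_0=1-\beta$ and $b_i=\binom Ni$ for $1\le i\le N$, so that $b_i$ sets of size $i$ are available as classes. Define $L(S)$ to be the least positive integer $N$ such that
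\begin{equation}\label{count}
\sum_{j=1}^k (ms_j-N)^+\le\sum_{i=0}^{m-1}(m-i)\,b_i\qquad\text{for }1\le m\le N .
\end{equation}
The bounds of \cite{SJT} for $t=1$ follow from the cases $m=1,2$. We prove the following.

\begin{theorem}\label{main}
For every $S$,
\[ L(S)\le \LAN(S)\le L(S)+1 . \]
Moreover, an array with exactly $\LAN(S)$ rows can be constructed in time polynomial in $K$.
\end{theorem}

Both values occur. Because $K\le k(N+1)$ in any $\LA(N;S)$, the running time is polynomial in the size of the array produced.

The choice between the two values can often be read off directly. For positive integers $m\le N$ and $\delta$, put
\[ d_j(m)=(ms_j-N)^+\qquad\text{and}\qquad C(m,\delta)=\sum_{i=0}^{m-1}\min(m-i,\delta)\,b_i . \]

\begin{theorem}\label{criteria}
Let $J=\{j:s_j\ge3\}$ and $k_2=k-|J|$.
\begin{enumerate}
\item If an $\LA(N;S)$ exists, then $\sum_{j=1}^k\min(d_j(m),\delta)\le C(m,\delta)$ for all $1\le m\le N$ and $\delta\ge1$.
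\item Suppose that for each $1\le m\le N$ there is a positive integer $\delta$, no larger than any positive $d_j(m)$ with $j\in J$, such that
\[ \sum_{j\in J}\min(d_j(m),\delta s_j)\le C(m,\delta). \]
If $k_2>0$, suppose also that $K-k_2\le 2^{N-1}-\beta$. Then an $\LA(N;S)$ exists.
\end{enumerate}
\end{theorem}

This theorem is exact in the uniform case. It is also exact for every $S$ that avoids $2$ and a set of at most $2\sqrt N$ exceptional numbers of levels (Corollary~\ref{exact}). One would like a formula such as \eqref{CFHformula} for all $S$, but there is an obstacle.

\begin{theorem}\label{hard}
Suppose that $S$ is specified by listing in binary the number of factors having $s$ levels, for $2\le s\le\max_j s_j$. Then it is NP-hard to decide whether $\LAN(S)=L(S)$.
\end{theorem}

The paper is organized as follows. In Section~\ref{sec:spreads} we show that disjoint partial spreads can always be completed, which turns the existence question into a packing problem. Section~\ref{sec:binom} collects three binomial inequalities. In Section~\ref{sec:criteria} we prove Theorem~\ref{criteria} and deduce the exact criteria. Theorem~\ref{main} is proved in Section~\ref{sec:main}. In Section~\ref{sec:hard} we prove Theorem~\ref{hard}, and show unconditionally that weighted counting of class sizes does not characterize existence. Section~\ref{sec:end} discusses two further variants and an open question.

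\section{Completing partial spreads}\label{sec:spreads}

We largely use the terminology of \cite{CFH}. A \emph{partial spread} is a set of pairwise disjoint subsets of $X$, called \emph{blocks}, and is a \emph{spread} if its blocks cover $X$. Partial spreads are \emph{disjoint} if no block belongs to two of them. A \emph{shape} is a multiset of nonnegative integers (\emph{entries}) with sum at most $N$. An \emph{$S$-type} is a list $(M_1,\dots,M_k)$ of shapes in which $M_j$ has $s_j$ entries. It is \emph{admissible} if each $i$ occurs as an entry at most $b_i$ times in all.

The first lemma is the form of Baranyai's theorem \cite{Bar} given in \cite[Section 2]{CFH}, and rests on the method of Brouwer and Schrijver \cite{BS}. We repeat the argument only to see that it need not examine all $2^N$ subsets.

\begin{lemma}\label{baranyai}
For every admissible $S$-type $(M_1,\dots,M_k)$ there are disjoint partial spreads $\mathcal C_1,\dots,\mathcal C_k$ such that the block sizes of $\mathcal C_j$ are the entries of $M_j$. They can be found in time polynomial in $K$ and $N$.
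\end{lemma}
\begin{proof}
For $\tau=0,\dots,N$ we give each of the $K$ entries $e$ a set $Y_e\subseteq\{1,\dots,\tau\}$, with $r_e=e-|Y_e|\ge0$, so that
\begin{enumerate}
\item[(a)] within each shape the sets $Y_e$ are pairwise disjoint and the $r_e$ sum to at most $N-\tau$; and
\item[(b)] for each pair $(Y,r)$, at most $\binom{N-\tau}{r}$ entries have $(Y_e,r_e)=(Y,r)$.
\end{enumerate}
Empty sets serve for $\tau=0$, and the case $\tau=N$ is the lemma.

Given the sets for some $\tau<N$, form a bipartite multigraph in which each entry $e$ is an edge of weight $r_e/(N-\tau)$ joining its shape to the pair $(Y_e,r_e)$. By the integer flow theorem we can, in polynomial time, round each weight to its floor or ceiling so that the total at every vertex is also rounded to its floor or ceiling. Adjoin $\tau+1$ to $Y_e$ when the weight of $e$ becomes $1$. Each shape receives $\tau+1$ at most once, and exactly once if its $r_e$ sum to $N-\tau$, so (a) persists. Of the $c\le\binom{N-\tau}{r}$ entries at $(Y,r)$, at most $\lceil \frac{cr}{N-\tau}\rceil\le\binom{N-\tau-1}{r-1}$ receive $\tau+1$, and at most $\lceil\frac{c(N-\tau-r)}{N-\tau}\rceil\le\binom{N-\tau-1}{r}$ do not. So (b) persists.
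\end{proof}

Next we show that the requirement to cover $X$ costs nothing. The proof follows pairs of blocks that differ in one element, in the spirit of Bondy \cite{Bondy}.

\begin{lemma}\label{complete}
Let $\mathcal C_1,\dots,\mathcal C_k$ be disjoint partial spreads, where $\mathcal C_j$ has $s_j\ge2$ blocks. Then there are $k$ disjoint spreads, the $j$th having $s_j$ blocks, which have an empty block only if some $\mathcal C_j$ does. They can be found in time polynomial in $K$ and $N$.
\end{lemma}
\begin{proof}
Suppose that $\mathcal C_{j_0}$ does not cover $x\in X$, and choose $A_0\in\mathcal C_{j_0}$. Given $A_i\in\mathcal C_{j_i}$ with $x\notin A_i$, stop if $A_i\cup\{x\}$ is not a block of any of the partial spreads. Otherwise let $\mathcal C_{j_{i+1}}$ contain $A_i\cup\{x\}$, and let $A_{i+1}$ be any other block of $\mathcal C_{j_{i+1}}$. Then $x\notin A_{i+1}$.

The indices $j_0,j_1,\dots$ are distinct. Indeed $j_0$ cannot recur, because $\mathcal C_{j_0}$ does not cover $x$. If $j_a=j_c$ with $1\le a<c$, then $A_{a-1}\cup\{x\}=A_{c-1}\cup\{x\}$, and hence $j_{a-1}=j_{c-1}$ is an earlier repetition. So the process stops, say at $A_\ell$.

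For $0\le i\le\ell$ replace $A_i$ by $A_i\cup\{x\}$ in $\mathcal C_{j_i}$, and for $1\le i\le\ell$ replace $A_{i-1}\cup\{x\}$ by $A_{i-1}$ in $\mathcal C_{j_i}$. Now $\mathcal C_{j_0}$ covers $x$, while in each other $\mathcal C_{j_i}$ the element $x$ has moved from one block to another. The collection of all blocks has only lost $A_0$ and gained $A_\ell\cup\{x\}$. Hence the blocks are still distinct, and no empty block has been introduced. After at most $kN$ such operations we have spreads.
\end{proof}

Let $B_t=\sum_{i=0}^t b_i$, and for an $S$-type let $U_t$ be the number of its entries that are at most $t$. Both are $0$ when $t<0$. The \emph{size list} is the nondecreasing list in which each $i$ appears $b_i$ times.

\begin{theorem}\label{packing}
The following are equivalent.
\begin{enumerate}
\item An $\LA(N;S)$ exists.
\item There is an admissible $S$-type.
\item There is an $S$-type with $U_t\le B_t$ for $0\le t\le N$.
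\item $K\le B_N$, and there is an $S$-type whose entries are the first $K$ terms of the size list.
\end{enumerate}
From any such type an $\LA(N;S)$ can be constructed in time polynomial in $K$ and $N$.
\end{theorem}
\begin{proof}
Clearly (1) implies (2), (2) implies (3), and (4) implies (2). Assume (3), so that $K=U_N\le B_N$. If the $\ell$th smallest entry is $t$, then $\ell\le U_t\le B_t$, so the $\ell$th term of the size list is at most $t$. Replacing each entry by the corresponding term gives (4). Finally, (2) implies (1) by Lemmas~\ref{baranyai} and~\ref{complete} and Proposition~\ref{sets}.
\end{proof}

In particular $\LAN(S)\le K$, as we see by taking every entry to be $1$.

\section{Binomial inequalities}\label{sec:binom}

The first two estimates below are of a familiar kind (compare \cite{JNW} and \cite[Section 4]{CFH}). The third measures the gain from one additional row.

\begin{lemma}\label{binom}\mbox{}
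\begin{enumerate}
\item If $1\le a\le N/2$, then $B_{a-1}\le\frac{a}{N-2a+1}\,b_a$.
\item If $0\le c<N/3$, then $B_c\le b_{c+1}$.
\item Let $n=N+1$, $0\le t\le (n-2)/2$, and $\rho=t/(n-t)$. Then
\[ (1-\rho^2)\sum_{i=0}^tB_i\le\sum_{i=0}^t\binom ni-\beta . \]
\end{enumerate}
\end{lemma}
\begin{proof}\mbox{}
\begin{enumerate}
\item For $1\le i\le a$ we have $b_{i-1}\le\frac{a}{N-a+1}b_i$. Now sum a geometric series.
\item This is clear for $c=0$. Otherwise, by (1) and $N\ge3c+1$,
\[ B_c\le\frac{N-c+1}{N-2c+1}\,b_c\le\frac{N-c+1}{c+2}\,b_c\le\frac{N-c}{c+1}\,b_c=b_{c+1}. \]
\item Let $P_i=\sum_{h=0}^i\binom Nh$, with $P_{-1}=0$, and let $Q=\sum_{i=0}^tP_i$. Because $\binom N{h-1}\le\rho\binom Nh$ for $1\le h\le t$, we have $P_{i-1}\le\rho P_i$ for $0\le i\le t$. Hence $\sum_{i=0}^{t-2}P_i\le\rho^2Q$, and by Pascal's identity
\[ (1-\rho^2)Q\le P_t+P_{t-1}=\sum_{i=0}^t\binom ni . \]
Now $\sum_{i=0}^tB_i=Q-\beta(t+1)$, and $1-\rho^2\ge1-\rho\ge\frac2{t+2}\ge\frac1{t+1}$.\qedhere
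\end{enumerate}
\end{proof}

\section{Existence for a given number of rows}\label{sec:criteria}

Extending the notion of defect in \cite{CFH}, call $(m-x)^+$ the \emph{$m$-defect} of an entry $x$. The $m$-defects of the entries of $M_j$ sum to at least $d_j(m)$. We also use the identity
\begin{equation}\label{window}
\min((m-x)^+,\delta)=|\{t\in\mathbb Z: m-\delta\le t\le m-1,\ x\le t\}|,
\end{equation}
which gives $C(m,\delta)=\sum_{t=m-\delta}^{m-1}B_t$.

\begin{proof}[Proof of Theorem \ref{criteria}(1)]
Give a set of size $x$ the weight $\min((m-x)^+,\delta)$. The classes of column $j$ have total weight at least $\min(d_j(m),\delta)$. All classes are distinct, and the available sets have total weight $C(m,\delta)$.
\end{proof}

Taking $\delta$ large gives \eqref{count}. Therefore $L(S)$ is well defined and $L(S)\le\LAN(S)$.

A shape is \emph{balanced} if its entries sum to $N$ and differ by at most $1$. To prove sufficiency, we begin with balanced shapes and move entries apart until the inequalities $U_t\le B_t$ hold.

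\begin{proof}[Proof of Theorem \ref{criteria}(2)]
First suppose that $k_2=0$. For $1\le m\le N$, let $\mathcal F_m$ be the set of $S$-types such that
\begin{enumerate}
\item[(a)] every shape has sum exactly $N$, and either is balanced or has all entries at most $m$; and
\item[(b)] $U_t\le B_t$ for $t\le m-2$.
\end{enumerate}
The type made up of balanced shapes is in $\mathcal F_1$. We claim that if $\mathcal F_m$ is nonempty, then a member of $\mathcal F_m$ for which the sum of the squares of the entries is greatest has $U_{m-1}\le B_{m-1}$.

Suppose instead that $U_{m-1}>B_{m-1}$, and let $\delta$ be as in the hypothesis for this $m$. By (a), a shape with an entry less than $m$ has no entry greater than $m$. So the $m$-defects in each $M_j$ sum to exactly $d_j(m)$. By \eqref{window},
\[ \sum_{t=m-\delta}^{m-1}U_t\le\sum_{j=1}^k\min(d_j(m),\delta s_j)\le\sum_{t=m-\delta}^{m-1}B_t . \]
Hence $U_t<B_t$ for some $t$ with $\max(0,m-\delta)\le t\le m-2$. Take the largest such $t$ and put $y=t+1$. Then $U_y\ge B_y$, so more than $b_y$ entries are equal to $y$.

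Let $M_j$ contain $y$. Suppose that it has a second entry $z$ with $y\le z\le m-1$, and replace $y,z$ by $y-1,z+1$. This raises $U_t$ by $1$, lowers $U_z$ by $1$, and changes no other $U_i$. The resulting type is in $\mathcal F_m$ and has a larger sum of squares, which is impossible. So $y$ is the only entry of $M_j$ in $\{y,\dots,m-1\}$. Its $m$-defect satisfies $0<m-y<\delta\le d_j(m)$, and so $M_j$ must also have an entry less than $y$. Because $s_j\ge3$, the least entry $x$ of $M_j$ satisfies
\[ x<y,\qquad 3x<N,\qquad 2x+y\le N . \]

Let $c$ be the largest of these least entries, over all shapes that contain $y$. There are more than $b_y$ such shapes, and $c\le m-2$, so $b_y<U_c\le B_c$. On the other hand $c+1\le y\le N-c-1$, where for $c=0$ we use $y<m\le N$. Lemma~\ref{binom}(2) and the unimodality of the binomial coefficients now give $B_c\le b_{c+1}\le b_y$. This contradiction proves the claim.

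For $m<N$, the type provided by the claim lies in $\mathcal F_{m+1}$. By induction we obtain a type with $U_t\le B_t$ for $t\le N-1$. None of its entries equals $N$, since a shape containing $N$ would contain two zeros. Thus $U_N=U_{N-1}\le B_N$, and Theorem~\ref{packing} applies.

When $k_2>0$, first construct the columns in $J$ in this way. There are $2^{N-1}-\beta$ partitions of $X$ into two available sets, and each of the $K-2k_2$ classes already used lies in at most one of them. By hypothesis, at least $k_2$ of these partitions remain.
\end{proof}

\begin{corollary}\label{exact}\mbox{}
\begin{enumerate}
\item Let $s_1=\dots=s_k=v\ge3$. An $\LA(N;S)$ exists if and only if
\[ k\le\min_{N/v<m\le N}\frac{C(m,mv-N)}{mv-N}. \]
\item Let $E(N)=\{\lceil N/m\rceil: 1\le m\le N,\ m\nmid N\}$, a set of size at most $2\sqrt N$. If no $s_j$ lies in $E(N)\cup\{2\}$, then an $\LA(N;S)$ exists if and only if \eqref{count} holds.
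\item Let $v=\max_js_j\ge3$, and suppose that $K\le B_{\lfloor (N-1)/(v-1)\rfloor}$. An $\LA(N;S)$ exists if and only if the number of factors with $v$ levels satisfies the bound in (1).
\end{enumerate}
\end{corollary}
\begin{proof}\mbox{}
\begin{enumerate}
\item For $m>N/v$, take $\delta=mv-N$ in both parts of Theorem~\ref{criteria}. For smaller $m$, every $d_j(m)$ is $0$.
\item The size bound holds because $\lfloor N/m\rfloor$ takes at most $2\sqrt N$ values. If $0<d_j(m)<m$, then $(s_j-1)m<N<s_jm$ and $s_j\in E(N)$. So we may take $\delta=m$ in Theorem~\ref{criteria}(2), and the inequality required follows from \eqref{count}.
\item Necessity follows from (1) by deleting columns. For sufficiency, when $m\le N/(v-1)$ only factors with $v$ levels can have $d_j(m)>0$, and we choose $\delta$ as in (1). For larger $m$ take $\delta=1$ and use $K\le B_{m-1}=C(m,1)$. Finally, $K\le B_{\lfloor(N-1)/2\rfloor}\le2^{N-1}-\beta$.\qedhere
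\end{enumerate}
\end{proof}

Part (1), together with the evident maximum $2^{N-1}-\beta$ for $v=2$, is the uniform case. The formula \eqref{CFHformula} of \cite{CFH} is the floor of the term with $m=f+1$, so their theorem also identifies the decisive term.

For an example, take $120$ factors with $3$ levels each. A direct calculation shows that \eqref{count} holds for $N=10$, whereas $C(4,2)=232-2\beta<240$. So here $\LAN(S)>L(S)$. For a single factor with $2$ levels, $\LAN(S)=L(S)=1+\beta$.

\section{Proof of the main result}\label{sec:main}

We first show that one additional row allows us to use balanced shapes in Theorem~\ref{packing}(3).

\begin{lemma}\label{plusone}
If \eqref{count} holds for $N$, then an $\LA(N+1;S)$ exists, and can be constructed in time polynomial in $K$ and $N$.
\end{lemma}
\begin{proof}
Let $n=N+1$, and let $M_j$ consist of $s_j$ nonnegative integers that sum to $n$ and differ by at most $1$. Then
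\[ U_t=\sum_{j=1}^k\min\big(s_j,((t+1)s_j-n)^+\big). \]
By Theorem~\ref{packing} it suffices to prove that $U_t\le\sum_{i=0}^t\binom ni-\beta$ for $0\le t\le n$. The symbols $B_i$ and $d_j(m)$ continue to refer to $N$.

Taking $m=N$ in \eqref{count} gives $K-k\le2^{N-1}-\beta$. As $K\ge2k$, it follows that
\begin{equation}\label{Kbound}
K\le2^N-2\beta .
\end{equation}
When $2t\ge n-1$ we have $\sum_{i=0}^t\binom ni\ge2^N$, and $U_t\le K$ is enough. So suppose that $2t\le n-2$, and put $\rho=t/(n-t)$. Factors with two levels contribute nothing to $U_t$. Consider a factor with $s\ge3$ levels that does contribute, and let $d=(t+1)s-N$. We claim that its contribution satisfies
\begin{equation}\label{ratio}
\min(s,d-1)\le(1-\rho^2)\,d .
\end{equation}
\begin{description}
\item[$\boldsymbol{3t\le n}$:] Bounding the minimum by a weighted mean, and using $(t+1)s=d+n-1$,
\[ \min(s,d-1)\le\frac{(t+1)s+(n-1)(d-1)}{n+t}=\frac{n}{n+t}\,d . \]
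Also $t(n+t)\le(n-t)^2$ because $3t\le n$. Hence $\rho^2\le\frac t{n+t}$, as required.
\item[$\boldsymbol{3t>n}$:] Put $r=3t-n\ge1$. Then $d/s\ge t+1-N/3=(r+4)/3$. Because $t=(n-2t)+r\ge r+2$, we have $\rho=\frac{t}{2t-r}\le\frac{r+2}{r+4}$. Therefore
\[ 1-\rho^2\ge\frac{4(r+3)}{(r+4)^2}\ge\frac3{r+4}\ge\frac sd . \]
\end{description}
Now \eqref{ratio}, the case $m=t+1$ of \eqref{count}, and Lemma~\ref{binom}(3) give
\[ U_t\le(1-\rho^2)\sum_{j=1}^kd_j(t+1)\le(1-\rho^2)\sum_{i=0}^tB_i\le\sum_{i=0}^t\binom ni-\beta. \qedhere \]
\end{proof}

It remains to decide whether $L(S)$ rows suffice. We adapt the halving method of Jansen and Rohwedder \cite{JR} for integer programs, using the rounding argument of B\'ar\'any and Grinberg \cite{BG}. With a suitable norm, the number of cases to be examined is polynomial in $K$.

\begin{lemma}\label{algorithm}
Suppose that \eqref{count} holds for $N$. In time polynomial in $K$ and $N$, one can construct an $\LA(N;S)$ or determine that none exists.
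\end{lemma}
\begin{proof}
By \eqref{Kbound} the size list has at least $K$ terms. Let $m$ be its $K$th term, so that $1\le m\le N$. Let $u=(u_1,\dots,u_m)$, where $u_i$ is the number of times that $i$ occurs among the first $K$ terms. On $\mathbb R^m$ use the norm $\|x\|=\sum_{i=1}^m i|x_i|$. Call $a_j\in\mathbb Z_{\ge0}^m$ \emph{feasible} for column $j$ if its coordinates sum to at most $s_j$ and $\|a_j\|\le N$. A \emph{solution} is a list $a_1,\dots,a_k$ of feasible vectors with sum $u$. Padding each column with zero entries shows that solutions correspond to the types in Theorem~\ref{packing}(4).

Order the columns by $s_j$, and form a binary tree whose root is the list of all columns. A node $I$ with at least two columns has as its children the lists $I'$ and $I''$ of its columns in odd and in even positions. Write $a(I)=\sum_{j\in I}a_j$. We claim that if there is a solution, then there is one with
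\begin{equation}\label{close}
\|a(I)-2^{-h}u\|\le3N^2\qquad\text{for every $h$ and every node $I$ of depth $h$.}
\end{equation}

Work downwards from the root. At a node $I$, pair columns of $I'$ with columns of $I''$ having the same number of levels, leaving at most one column unpaired for each number of levels. The first inequality in \eqref{count} gives $s_j\le N+1$, so at most $N$ columns are unpaired. Exchanging the two vectors in a pair preserves the solution, and alters the sums only at proper descendants of $I$.

Let $z_1,\dots,z_q$ be the differences of the vectors in the pairs, so that $\|z_i\|\le2N$. A vertex of the nonempty polytope $\{\lambda\in[-1,1]^q:\sum_i\lambda_iz_i=0\}$ has at most $m$ coordinates other than $\pm1$. Rounding each of these to a nearest sign gives signs $\varepsilon_i$ with $\|\sum_i\varepsilon_iz_i\|\le2mN$. After the corresponding exchanges,
\[ \|a(I')-a(I'')\|\le2mN+N^2\le3N^2 . \]
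So $a(I')$ and $a(I'')$ are both within $\frac32N^2$ of $\frac12a(I)$, and \eqref{close} passes from $I$ to its children. This proves the claim.

Let $Z=\{z\in\mathbb Z^m:\|z\|\le4N^2\}$. By \eqref{close}, $a(I)$ lies in the \emph{window} $\lfloor2^{-h}u\rfloor+Z$, where the floor is taken in each coordinate. The unit cubes centred at points of $Z$ lie in the ball of radius $\frac92N^2$, and a ball of radius $R$ has volume $(2R)^m/(m!)^2$. Hence
\[ |Z|\le\frac{(9N^2)^m}{(m!)^2}\le(9e^2)^m\Big(\frac Nm\Big)^{2m}\le2^{7m}\binom Nm^2 . \]
The choice of $m$ gives $K\ge B_{m-1}+1\ge\sum_{i=0}^{m-1}\binom Ni$. Thus $2^m\le2K$ and $\binom Nm\le N\binom N{m-1}\le NK$, so that $|Z|\le(2K)^7(NK)^2$. The set $Z$ can be listed in polynomial time by choosing one coordinate after another.

Now record at each leaf the feasible vectors in its window. At every other node, record those vectors in its window that are the sum of a vector recorded at one child and a vector recorded at the other. By the claim, a solution exists if and only if $u$ is recorded at the root. This takes at most $k|Z|^2$ vector additions. Tracing back yields a solution when there is one, and Theorem~\ref{packing} then yields the array.
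\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that $L(S)\le\LAN(S)\le K$, and Lemma~\ref{plusone} gives $\LAN(S)\le L(S)+1$. Find $L(S)$ by testing \eqref{count} for $N=1,\dots,K$, and apply Lemma~\ref{algorithm} with $N=L(S)$. If there is no array with $L(S)$ rows, use Lemma~\ref{plusone}.
\end{proof}

\section{Obstacles to a general formula}\label{sec:hard}

Let $q$ and $T$ be positive integers, and let $A$ be a multiset of integers from $\{1,\dots,T\}$ with sum $qT$. Say that $A$ \emph{splits} if it can be partitioned into $q$ parts, each with sum $T$. Deciding this is NP-hard even when the integers are written in unary, because it includes the problem \textsc{3-Partition} \cite{GJ}. We encode it in a list of levels.

Let $p$ be the least odd integer greater than $\max(T,|A|)$, so that $p\ge3$, and put
\[ m=5p+1,\qquad g=m-p=4p+1,\qquad v=4p,\qquad N=mv-2 . \]
For $1\le r\le p$ let $\sigma_r=12p+10-4r$ and $n_r=10p+12-5r$. A direct calculation gives
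\begin{equation}\label{gadget}
m\sigma_r-N=gn_r+r,\qquad p<n_r\le10p+7,\qquad 0\le\sigma_r-n_r\le v .
\end{equation}
Let $W$ be the multiset that contains each $e\in\{1,\dots,p\}$ exactly $b_{p-e}$ times. It lists the positive $p$-defects of the available sets. Because $b_{p-e}\ge N>|A|$ for $1\le e\le T$, we have $A\subseteq W$. Form $R$ from $W$ by deleting $A$ and adjoining $q$ copies of $T$. Then $R$ and $W$ have the same sum, and $|R|\le|W|=B_{p-1}$. We regard repeated elements of $R$ as different indices. Since $N-2p+1\ge p(10p+7)$, Lemma~\ref{binom}(1) gives
\begin{equation}\label{room}
\sum_{r\in R}n_r\le(10p+7)B_{p-1}\le b_p .
\end{equation}
Because $N$ is even and $m-1$ is odd, $b_{m-1}$ is even. Let $S_A$ consist of one \emph{special} factor with $\sigma_r$ levels for each $r\in R$, together with
\[ k_v=\tfrac12b_{m-1}+B_{m-2}-\sum_{r\in R}n_r \]
factors with $v$ levels. By \eqref{room}, $k_v$ is a positive integer. An \emph{$R$-partition} is a partition of $W$ into parts $W_r$, for $r\in R$, such that $W_r$ has sum $r$.

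\begin{lemma}\label{split}
An $R$-partition exists if and only if $A$ splits.
\end{lemma}
\begin{proof}
If $A$ splits, use its parts for the $q$ adjoined indices and singletons for the indices from $W\setminus A$.

Conversely, choose an $R$-partition in which as many indices from $W\setminus A$ as possible have singleton parts. Suppose that such an index $e$ has $W_e\ne\{e\}$, so that $e\notin W_e$. Counting copies of $e$ shows that one of them lies in a part that is not a singleton indexed from $W\setminus A$. Exchanging this copy with the whole of $W_e$ preserves all sums and contradicts the choice of partition. So all of these parts are singletons, and the other $q$ parts split $A$.
\end{proof}

\begin{lemma}\label{encode}
An $\LA(N;S_A)$ exists if and only if an $R$-partition exists.
\end{lemma}
\begin{proof}
Suppose that an $R$-partition exists. For the special factor $r$, take an entry $p-e$ for each $e\in W_r$, then $n_r-|W_r|$ entries equal to $p$, and $\sigma_r-n_r$ entries equal to $m$. This is possible because $|W_r|\le r<n_r$. By \eqref{gadget} the entries sum to $m\sigma_r-gn_r-r=N$. Together these shapes use each $i<p$ exactly $b_i$ times, and by \eqref{room} they use $p$ at most $b_p$ times.

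There remain $B_{m-2}-\sum_rn_r$ terms of the size list that are at most $m-2$. Put each in a shape with $v-1$ entries equal to $m$. Pair up the $b_{m-1}$ terms equal to $m-1$, and put each pair in a shape with $v-2$ entries equal to $m$. This gives $k_v$ shapes, each with sum at most $N$. Every shape not formed from a pair, special or otherwise, has an entry at most $m-2$ and at most $v$ entries equal to $m$. Lemma~\ref{binom}(1) gives $B_{m-2}\le b_{m-1}/(v-2)$. As $v\ge12$, the number of entries equal to $m$ is at most
\[ \tfrac{v-2}2\,b_{m-1}+vB_{m-2}\le(v-2)\,b_{m-1}\le\big(v-1-\tfrac1m\big)b_{m-1}=b_m . \]
So the type is admissible, and Theorem~\ref{packing} gives the array.

Conversely, suppose that the array exists. Give a set of size $x$ the weight $w(x)=\min((m-x)^+,2)$. The available sets have total weight $b_{m-1}+2B_{m-2}=2k_v+2\sum_rn_r$, and every column with $v$ levels has weight at least $2$. If the special column $r$ has weight $2n_r+c_r$, it follows that $\sum_rc_r\le0$. Let $E_r$ be the total $p$-defect of the class sizes of that column. Since $R$ and $W$ have the same sum, $\sum_rE_r\le\sum_rr$. Hence
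\begin{equation}\label{budget}
\sum_{r\in R}(E_r-r+2pc_r)\le0 .
\end{equation}

For every integer $x\ge0$ we have $m-x\le\frac g2w(x)+(p-x)^+$. Summing over the classes of column $r$ and using \eqref{gadget}, we obtain $E_r-r\ge-\frac g2c_r$. If $c_r<0$, the term for $r$ in \eqref{budget} is positive because $g/2>2p$. If $c_r>0$, it is positive because $r\le p$. If $c_r=0$, it is nonnegative. Therefore $c_r=0$ and $E_r=r$ for every $r\in R$. In particular $\sum_rE_r$ is the sum of $W$, so every available set of size less than $p$ is a class of a special column. The positive $p$-defects in the special columns thus form an $R$-partition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
We have $N=O(p^2)$, every factor of $S_A$ has at most $12p+6$ levels, and there are at most $2^N$ factors. So the description of $S_A$ can be computed in time polynomial in $p$. By Lemmas~\ref{split} and~\ref{encode}, $A$ splits if and only if $\LAN(S_A)\le N$. By evaluating \eqref{count} for each number of rows up to $N$, we can compare $L(S_A)$ with $N$ in polynomial time. If they differ, Theorem~\ref{main} tells us whether $A$ splits. If they are equal, then $A$ splits if and only if $\LAN(S_A)=L(S_A)$.
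\end{proof}

The same construction has a consequence that needs no assumption about complexity. For a nonincreasing function $w:\{0,\dots,N\}\to[0,\infty)$, let $\gamma_w(s)$ be the least value of $w(x_1)+\dots+w(x_s)$ over nonnegative integers with $x_1+\dots+x_s=N$. An $\LA(N;S)$ can exist only if
\begin{equation}\label{weights}
\sum_{j=1}^k\gamma_w(s_j)\le\sum_{i=0}^Nw(i)\,b_i .
\end{equation}
Theorem~\ref{criteria}(1) arises in this way, so these inequalities are sufficient in the uniform case. They are not sufficient in general.

\begin{corollary}
For $N=19342$ there is a list $S$ that satisfies \eqref{weights} for every such $w$, but for which no $\LA(N;S)$ exists.
\end{corollary}
\begin{proof}
Take $A=\{1,6,6,6,6,10,10,15\}$, $T=30$, and $q=2$, so that $p=31$ and $N=19342$. No submultiset of $A$ containing $15$ has sum $30$. So $A$ does not split, and there is no $\LA(N;S_A)$.

However, $A$ splits fractionally. Take the parts consisting of two $15$s, three $10$s, five $6$s, and thirty $1$s, with multiplicities $\frac12$, $\frac23$, $\frac45$, and $\frac1{30}$, which sum to $2$. Use these for the two adjoined indices in the construction of Lemma~\ref{encode}, and singletons for the other indices. This assigns to every factor a convex combination of shapes, with each $i$ used at most $b_i$ times in total. Because $w$ is nonincreasing, a shape with $s$ entries has weight at least $\gamma_w(s)$. Summing the weights gives \eqref{weights}.
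\end{proof}

\section{Concluding remarks}\label{sec:end}

Two further variants, the $(1,\bar1)$- and $(\bar1,\bar1)$-locating arrays, are considered in \cite{CFH}. In these, $X$ itself may not be a class. As observed there, a class equal to $X$ forces all other classes of its column to be empty. Our results with $\beta=1$ therefore apply unchanged to $(\bar1,\bar1)$-locating arrays. Those with $\beta=0$ apply to $(1,\bar1)$-locating arrays when every factor has at least three levels.

Theorems~\ref{main} and~\ref{hard} are compatible because the lists $S_A$ have exponentially many factors but short descriptions. These lists also have unbounded numbers of levels. When $\max_js_j$ is fixed, Theorem~\ref{main} gives $\LAN(S)$ to within one in time polynomial in $\log k$, and exactly in time polynomial in $k$. We do not know whether the exact value can then be found in time polynomial in $\log k$.

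\end{document}
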